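\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\CanView}{\mathsf{CanView}}
\newcommand{\CanCtxt}{\mathsf{CanCtxt}}
\newcommand{\Shuf}{\mathsf{Shuf}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}

\title{Minimally informative views via direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that autonomous datasources publish views so that a Boolean
conjunctive query over all of them can be answered. Benedikt, Bourhis,
Jachiet and Tsamoura identified the views that do this while revealing
the least. Among conjunctive views they are the canonical views of the
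minimized query, and among arbitrary views they are the invariant shuffle
views. The proof of the first result analyzes a possibly infinite chase.
We replace it by a two-paragraph argument that takes a direct product with
the query and applies the determinacy hypothesis to a single pair of
instances. We also shorten the proof of the second result. Both proofs are
self-contained and apply equally to finite and to unrestricted instances.
They extend to existential rules local to each source, where we correct the
minimality hypothesis needed for conjunctive views.
\end{abstract}

\section{Introduction}\label{sec:intro}

A query that joins tables held by different owners can be answered only if
the owners give something away. When they do so by publishing views, the
views must retain enough information to fix the answer, and each owner would
like them to retain nothing more.

The first demand is formalized by \emph{determinacy} \cite{NSV}. This notion
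is hard to analyze even for conjunctive queries (CQs) and CQ views. It is
undecidable over unrestricted instances \cite{GM15} and over finite
instances, and the two variants differ \cite{GM16}. Benedikt, Bourhis,
Jachiet and Tsamoura \cite{BBJT} combined it with the second demand. They
asked for views, each over a single source, that determine a given Boolean
CQ and are themselves determined by every other such family of views. Their
main results describe these \emph{minimally informative} views within the
class of CQ views \cite[Theorem~2]{BBJT} and within the class of all views
\cite[Theorem~3]{BBJT}.

For CQ views, their proof rests on a chase-based semi-decision procedure for
determinacy. It follows the instances built in successive rounds, maps them
back to the query by induction, and compares the run on the query with the
runs on its parts. Because the chase can be infinite, the result is obtained
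for unrestricted instances, and the finite variant is left to future work.
We know of no other proof.\footnote{Theorem numbers and comparisons refer to
the June 2020 arXiv text of \cite{BBJT}. We have not compared the full texts
of the conference and journal versions, which may differ from it.}

\begin{example}\label{ex:run}
A messaging service stores $R(x,y)$ when $x$ has written to $y$, and a
social network stores $S(x,y)$ when $x$ follows $y$. They want to support
the query
\[
  Q=\exists x,y.\; R(x,y)\wedge S(x,y)\wedge S(y,x),
\]
which asks whether anyone has written to a mutual follower. The messaging
service can hide the direction of its messages, since it is enough to
publish $R(x,y)\vee R(y,x)$. The theorem on CQ views says that no design
based on CQs can do the same. Any CQ views that determine $Q$ determine the
whole of $R$.
\end{example}

Our goal is to show that the theorem on CQ views needs no characterization
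of determinacy. The only property of the views that matters is that two
instances on which they agree remain indistinguishable after taking a
product with a third.

\myparagraph{Contributions}
\begin{itemize}
\item We prove the theorem on CQ views directly from the definitions
(Theorem~\ref{thm:cq}). The proof has no chase and no induction, and it
covers the finite variant without change.
\item We give a short proof of the theorem on arbitrary views
(Theorem~\ref{thm:all}).
\item We extend both proofs to local existential rules
(Theorems~\ref{thm:cqrules} and~\ref{thm:allrules}). For CQ views, the
hypothesis of \cite[Theorem~4]{BBJT} turns out to be insufficient. We give a
counterexample, and a replacement that every query meets after an equivalent
rewriting.
\end{itemize}

The ingredients are familiar. The facts we use about homomorphisms, products
and minimal queries are classical \cite{CM,HN}. Labelling elements by the
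variables of a minimal query, and then undoing an automorphism, is a standard
step in hardness proofs for homomorphism problems; see, for example, Grohe
\cite{Grohe}. Products appear in work on determinacy under bag semantics
\cite{KMO}. The product with the query also appears in \cite{BBJT} itself,
where it is used to construct non-disclosing views in the presence of
replication. Our contribution is to use it to prove minimality. For arbitrary
views we keep the test context of \cite{BBJT} and only streamline the argument
around it. For rules we use a product of countermodels, as in Fagin's
construction of Armstrong relations \cite{Fagin}.

\myparagraph{Organization}
Section~\ref{sec:prelims} sets up the problem. Section~\ref{sec:cq} contains
the complete proof for CQ views, and Section~\ref{sec:all} the complete proof
for arbitrary views. Section~\ref{sec:local} states the extensions to local
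rules, which are proved in the appendix. Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basic definitions}

\myparagraph{Databases and queries}
An \emph{instance} is a set of facts $R(a_1,\dots,a_n)$. We assume that
variables and pairs may serve as values, and that fresh values are always
available. A \emph{CQ} is an existentially quantified finite conjunction of
relational atoms, and a \emph{BCQ} is a CQ without free variables. We identify
a BCQ with its set of atoms, regarded as an instance. A \emph{homomorphism}
is a map on elements that sends facts to facts. A \emph{match} of a BCQ is a
homomorphism from it to an instance, so the BCQ holds exactly when it has a
match. A \emph{binding} $\sigma$ assigns values to the free variables of a
formula $\varphi$, and we write $I\models\varphi(\sigma)$ if $\varphi$ holds
in $I$ under $\sigma$.

A BCQ is \emph{minimal} if it has no homomorphism into a proper subset of its
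atoms. Every BCQ is equivalent to a minimal one. An endomorphism of a minimal
BCQ is an automorphism: it is onto the finite set of atoms, so it permutes
both the atoms and the variables.

\myparagraph{Distributed data and views}
The relation names are partitioned among finitely many \emph{sources}. An
\emph{$s$-instance} uses only relations of source $s$, and an
\emph{$s$-context} uses only relations of the other sources. We write $(I,C)$
for the union of an $s$-instance $I$ and an $s$-context $C$. Any instance $D$
splits in this way as $(D_s,D_{-s})$.

A \emph{view} on $s$ is an arbitrary function of $s$-instances, and it is a
\emph{CQ view} if it is defined by a CQ. A \emph{d-view} $\V$ gives each source
$s$ a finite set $\V_s$ of views on $s$. It is \emph{CQ-based} if all these
are CQ views.

\subsection{Problem formalization}

The following notions are those of \cite{BBJT}. As there, the query $Q$ to be
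supported is a BCQ without constants.

\begin{definition}
Instances $D$ and $D'$ are \emph{$\V$-indistinguishable} if $V(D_s)=V(D'_s)$
for all sources $s$ and all $V\in\V_s$. The d-view $\V$ \emph{determines} a
query if the query has the same output on any two $\V$-indistinguishable
instances. It is \emph{useful} if it determines $Q$.
\end{definition}

\begin{definition}
A d-view is \emph{minimally informative} within a class of d-views if it is
useful and each of its views is determined by every useful d-view in the
class.
\end{definition}

In the \emph{unrestricted variant} these definitions range over all
instances, and in the \emph{finite variant} over finite instances. Every
result below holds in both variants, because our constructions produce finite
instances from finite ones.

\subsection{Some tools}

\myparagraph{Canonical views}
Let $J_s$ be the set of variables that occur both in $Q_s$ and in $Q_{-s}$,
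and let $J=\bigcup_s J_s$. The members of $J$ are the \emph{source-join
variables}. The \emph{canonical view} $\CanView^s$ is the CQ with atoms $Q_s$
and free variables $J_s$. The \emph{canonical context query} $\CanCtxt^s$ has
atoms $Q_{-s}$ and the same free variables. Thus
\begin{equation}\label{eq:glue}
 (I,C)\models Q \iff
 I\models\CanView^s(\sigma)\text{ and }C\models\CanCtxt^s(\sigma)
 \text{ for some binding $\sigma$ of $J_s$.}
\end{equation}
The \emph{canonical d-view} consists of the views $\CanView^s$. It is useful,
since $Q$ holds exactly when some binding of $J$ satisfies all of them.

\myparagraph{Products}
The \emph{product} $I\times K$ contains $R((a_1,b_1),\dots,(a_n,b_n))$ exactly
when $R(a_1,\dots,a_n)\in I$ and $R(b_1,\dots,b_n)\in K$. A map into
$I\times K$ is a homomorphism if and only if both of its components are.
Hence a constant-free CQ view $V$ satisfies $V(I\times K)=V(I)\times V(K)$,
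and so
\begin{equation}\label{eq:prod}
  V(I)=V(I')\quad\Longrightarrow\quad V(I\times K)=V(I'\times K).
\end{equation}
CQ views with constants may also be allowed. We take pairs to be distinct from
those constants, so such a view is empty on every product and
\eqref{eq:prod} still holds.

\section{CQ views}\label{sec:cq}

Determinacy of $Q$ tells us only that \emph{some} match exists, while the
canonical views record \emph{where} the matches lie. We close this gap by
labelling each value with a variable of $Q$.

\begin{theorem}[Minimally informative CQ views {\cite[Theorem~2]{BBJT}}]
\label{thm:cq}
Let $Q$ be a minimal BCQ and $\V$ a CQ-based d-view that determines $Q$. Then
$\V$ determines $\CanView^s$ for every source $s$.
\end{theorem}

\begin{proof}
Let $I$ and $I'$ be $s$-instances that agree on the views in $\V_s$, and let
$h\colon Q_s\to I$ be a homomorphism. By symmetry, it suffices to find a
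homomorphism $Q_s\to I'$ that agrees with $h$ on $J_s$. Extend $h$ arbitrarily
to all variables of $Q$, put $\hat h(x)=(h(x),x)$, and consider
\[
  D=\bigl(I\times Q_s,\ \hat h(Q_{-s})\bigr),\qquad
  D'=\bigl(I'\times Q_s,\ \hat h(Q_{-s})\bigr).
\]
These instances are $\V$-indistinguishable by \eqref{eq:prod}, and $\hat h$ is
a match of $Q$ in $D$. So $Q$ has a match $g$ in $D'$.

Projection on the second component is a homomorphism $D'\to Q$. The second
component of $g$ is therefore an endomorphism $e$ of $Q$, and by minimality
an automorphism. Replacing $g$ by $g\circ e^{-1}$, we may assume that
$g(x)=(f(x),x)$ for all $x$. Then $f$ is a homomorphism $Q_s\to I'$. If
$x\in J_s$, then $x$ also occurs in $Q_{-s}$, so $(f(x),x)$ is an element of
$\hat h(Q_{-s})$. The only such element with second component $x$ is
$(h(x),x)$. Hence $f(x)=h(x)$.
\end{proof}

\myparagraph{Consequences}
Canonical d-views are useful, and equivalent queries have the same useful
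d-views. This gives the solution of the design problem for every query.

\begin{corollary}
For every BCQ $Q$, the canonical d-view of a minimal BCQ equivalent to $Q$ is
minimally informative for $Q$ within the CQ-based d-views.
\end{corollary}

The proof also shows why the disjunctive view of Example~\ref{ex:run} escapes
the theorem: it violates \eqref{eq:prod}. It does not distinguish
$\{R(a,b)\}$ from $\{R(b,a)\}$, but it does distinguish their products with
$\{R(x,y)\}$, where the labels $x$ and $y$ record the direction.

\section{Arbitrary views}\label{sec:all}

Here $Q$ is any BCQ, minimal or not. We recall the views introduced in
\cite{BBJT}. A \emph{shuffle} for source $s$ is a map $\mu\colon J_s\to J_s$.
It is \emph{invariant} for a binding $\sigma$ of $J_s$ if every $s$-context
that satisfies $\CanCtxt^s(\sigma)$ also satisfies
$\CanCtxt^s(\sigma\circ\mu)$. Since values can be renamed, this depends only
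on the \emph{type} of $\sigma$, meaning the conjunction of the equalities and
inequalities between variables that $\sigma$
satisfies.\footnote{Types include inequalities, as in
\cite[Example~3]{BBJT}, and this is necessary. Take
$Q=\exists x,y,z.\,R(x,y,z)\wedge S(x,y)\wedge S(y,z)$ with $R$ and $S$ in
different sources. Only the identity shuffle for the $R$ source is invariant
for all bindings, so with equalities alone the empty type would export $R$.
Yet $\{R(a,b,a)\}$ and $\{R(b,a,b)\}$ satisfy $Q$ in the same contexts, and a
useful d-view need not distinguish them.}

\begin{definition}
Let $\mathbf{x}$ list $J_s$. The \emph{invariant shuffle views} for $s$ are
the views
\[
  V_\tau(\mathbf{x})\;=\;\tau(\mathbf{x})\wedge
  \bigvee_{\mu\text{ invariant for }\tau}\CanView^s(\mu(\mathbf{x})),
\]
one for each type $\tau$. A disjunct may omit some variables, which then
range over all values.
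\end{definition}

\begin{theorem}[Minimally informative arbitrary views
{\cite[Theorem~3]{BBJT}}]\label{thm:all}
The invariant shuffle views of $Q$ form a d-view that is minimally
informative within the class of all d-views.
\end{theorem}

\begin{proof}
For an $s$-instance $I$, put
\[
 \Shuf(I)=\{\sigma : I\models\CanView^s(\sigma\circ\mu)
            \text{ for some $\mu$ invariant for $\sigma$}\}.
\]
The views $V_\tau$ partition this set by type. So $I$ and $I'$ agree on all
of them exactly when $\Shuf(I)=\Shuf(I')$.

\emph{Usefulness.} Suppose $\Shuf(I)=\Shuf(I')$ and $(I,C)\models Q$, and
take $\sigma$ as in \eqref{eq:glue}. The identity shuffle is invariant, so
$\sigma\in\Shuf(I)=\Shuf(I')$. Thus $I'\models\CanView^s(\sigma\circ\mu)$ for
some $\mu$ invariant for $\sigma$. By invariance
$C\models\CanCtxt^s(\sigma\circ\mu)$, so $(I',C)\models Q$. Changing one
source at a time shows that the d-view determines $Q$.

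\emph{Minimality.} Let $\V$ be useful, let $I$ and $I'$ agree on $\V_s$, and
let $\sigma\in\Shuf(I)$. By symmetry, it suffices to show that
$\sigma\in\Shuf(I')$. Form a context $G$ from $Q_{-s}$ by applying $\sigma$ to
$J_s$ and replacing the other variables by distinct fresh values, not
occurring in $I'$. Then $G$ satisfies $\CanCtxt^s(\sigma)$, and it maps to
every context satisfying $\CanCtxt^s(\sigma)$ by a homomorphism that fixes
the range of $\sigma$. Therefore
\begin{equation}\label{eq:test}
  \mu\text{ is invariant for }\sigma \iff
  G\models\CanCtxt^s(\sigma\circ\mu).
\end{equation}
Since $\sigma\in\Shuf(I)$, we get $(I,G)\models Q$ from \eqref{eq:test} and
\eqref{eq:glue}. As $\V$ is useful, $(I',G)\models Q$. So some binding $\rho$
has $I'\models\CanView^s(\rho)$ and $G\models\CanCtxt^s(\rho)$. Each value of
$\rho$ occurs in both $I'$ and $G$, and hence lies in the range of $\sigma$.
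Thus $\rho=\sigma\circ\mu$ for some shuffle $\mu$, which is invariant for
$\sigma$ by \eqref{eq:test}. This shows $\sigma\in\Shuf(I')$.
\end{proof}

The context $G$ comes from \cite{BBJT}, where it is built only for bindings
that satisfy the canonical view. Building it for every $\sigma\in\Shuf(I)$
removes the need for an intermediate equivalence relation and for an argument
about compositions of shuffles.

In Example~\ref{ex:run}, the invariant shuffle views for the $R$ source are
$x=y\wedge R(x,x)$ and $x\neq y\wedge(R(x,y)\vee R(y,x))$. So the messaging
service can hide the direction of its messages and nothing more.

\section{Local background knowledge}\label{sec:local}

Let $\Sigma$ be a set of \emph{local existential rules}. These are
constant-free sentences
$\forall\mathbf{x}.\,\lambda(\mathbf{x})\to
\exists\mathbf{y}.\,\psi(\mathbf{x},\mathbf{y})$,
where $\lambda$ and $\psi$ are conjunctions of atoms over one and the same
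source, and all of $\mathbf{x}$ occurs in $\lambda$. Call an instance or
context \emph{legal} if it satisfies the rules for its sources and, in the
finite variant, is finite. Determinacy, equivalence of queries and invariance
of shuffles are defined \emph{relative to $\Sigma$} by considering only legal
instances and contexts.

\subsection{CQ views under local rules}

In \cite[Theorem~4]{BBJT}, the canonical d-view is stated to be minimally
informative relative to $\Sigma$ whenever no proper subset of the atoms of
$Q$ is equivalent to $Q$ relative to $\Sigma$. This hypothesis is too weak,
because rules can make a variable redundant without making any atom
redundant.

\begin{example}
Let $Q=\exists x,y.\,R(x,y)\wedge S(x,y)$, with $R$ and $S$ in different
sources, and let $\Sigma$ consist of $R(x,y)\to R(x,x)$ and
$S(x,y)\to S(x,x)$. Neither atom can be dropped. But on legal instances $Q$ is
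equivalent to $\exists x.\,R(x,x)\wedge S(x,x)$, so the CQ views $R(x,x)$ and
$S(x,x)$ are useful. They agree on the legal instances $\{R(a,a)\}$ and
$\{R(a,a),R(a,b)\}$, and so do not determine the canonical view $R(x,y)$.
\end{example}

Call $Q$ \emph{$\Sigma$-reduced} if identifying two distinct source-join
variables never yields a query equivalent to $Q$ relative to $\Sigma$. Every
BCQ is equivalent relative to $\Sigma$ to a $\Sigma$-reduced one, since each
identification lowers the number of variables.

\begin{theorem}[CQ views under local rules]\label{thm:cqrules}
If $Q$ is $\Sigma$-reduced, then its canonical d-view is minimally informative
within the CQ-based d-views, relative to $\Sigma$.
\end{theorem}

\subsection{Arbitrary views under local rules}

For arbitrary views the statement of \cite{BBJT} needs no change.

\begin{theorem}[Arbitrary views under local rules {\cite[Theorem~5]{BBJT}}]
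\label{thm:allrules}
For every BCQ $Q$, the invariant shuffle views, with invariance taken relative
to $\Sigma$, are minimally informative within the class of all d-views,
relative to $\Sigma$.
\end{theorem}

Both proofs follow the ones above, with the atoms of $Q$ replaced by suitable
legal instances.

\section{Discussion and outlook}\label{sec:conc}

The minimality of the canonical views follows from one application of
determinacy, to instances whose size is linear in the data for a fixed query.
The argument uses nothing about the views except \eqref{eq:prod}. So
Theorem~\ref{thm:cq} holds for every class of views with that property, and
any design that reveals less than the canonical one must violate it.

We have not revisited the other results of \cite{BBJT}, which concern the
translation of shuffle views into relational algebra, the complexity of
non-disclosure, and replication. Our method depends on locality, since it
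alters one source while holding the others fixed. Under replication
constraints, minimally informative views need not exist \cite{BBJT}.

\begin{thebibliography}{9}

\bibitem{BBJT}
M.~Benedikt, P.~Bourhis, L.~Jachiet, and E.~Tsamoura.
Balancing expressiveness and inexpressiveness in view design.
arXiv:2006.00875, June 2020. Conference version in \emph{KR}, 2020; journal
version in \emph{ACM TODS}, 2021.

\bibitem{CM}
A.~K. Chandra and P.~M. Merlin.
Optimal implementation of conjunctive queries in relational data bases.
In \emph{STOC}, 1977.

\bibitem{Fagin}
R.~Fagin.
Horn clauses and database dependencies.
\emph{J. ACM} 29(4), 1982.

\bibitem{GM15}
T.~Gogacz and J.~Marcinkowski.
The hunt for a red spider: Conjunctive query determinacy is undecidable.
In \emph{LICS}, 2015.

\bibitem{GM16}
T.~Gogacz and J.~Marcinkowski.
Red spider meets a rainworm: Conjunctive query finite determinacy is
undecidable. In \emph{PODS}, 2016.

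\bibitem{Grohe}
M.~Grohe.
The complexity of homomorphism and constraint satisfaction problems seen from
the other side. \emph{J. ACM} 54(1), 2007.

\bibitem{HN}
P.~Hell and J.~Ne\v{s}et\v{r}il.
\emph{Graphs and Homomorphisms}. Oxford University Press, 2004.

\bibitem{KMO}
J.~Kwiecie\'n, J.~Marcinkowski, and P.~Ostropolski-Nalewaja.
Determinacy of real conjunctive queries. The Boolean case.
In \emph{PODS}, 2022. arXiv:2112.12742.

\bibitem{NSV}
A.~Nash, L.~Segoufin, and V.~Vianu.
Views and queries: Determinacy and rewriting.
\emph{ACM TODS} 35(3), 2010.

\end{thebibliography}

\appendix
\section*{Appendix: proofs for Section~\ref{sec:local}}

By locality, an instance is legal exactly when its part at each source is.
Legality is preserved by renaming values. It is also preserved by products: a
match of a rule body in $I\times K$ projects to matches in $I$ and in $K$, and
their extensions to the head can be paired. Finally, the instance containing
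all facts over a nonempty finite set of values is legal.

The following lemma takes the place of the chase. In it, all instances are
over some fixed set of sources.

\begin{lemma}\label{lem:generic}
Let $\varphi$ be a constant-free CQ with free variables $X$, and let $\sigma$
be a binding of $X$. Call a map $\mu\colon X\to X$ \emph{good} if, for every
legal $K$ and every function $k$ on the range of $\sigma$,
\[
 K\models\varphi(k\circ\sigma)\quad\Longrightarrow\quad
 K\models\varphi(k\circ\sigma\circ\mu).
\]
There is a legal instance $G\models\varphi(\sigma)$ such that
$G\models\varphi(\sigma\circ\mu)$ holds only for good $\mu$. The elements of
$G$ outside the range of $\sigma$ can be chosen fresh.
\end{lemma}

\begin{proof}
Let $K_0$ contain all facts over a nonempty finite set that includes the range
of $\sigma$. For each of the finitely many maps $\mu$ that are not good, choose
a counterexample $K_\mu,k_\mu$. The product $P$ of $K_0$ and all the $K_\mu$
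is legal. For $a$ in the range of $\sigma$, put
$\Delta(a)=(a,(k_\mu(a))_\mu)$. Then $P\models\varphi(\Delta\circ\sigma)$,
because this holds in every factor. If $\mu$ is not good, projecting to
$K_\mu$ shows that $P\not\models\varphi(\Delta\circ\sigma\circ\mu)$. Since
$\Delta$ is injective, we obtain $G$ from $P$ by renaming each $\Delta(a)$ to
$a$ and all other elements to distinct fresh values.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:cqrules}}

We already know that the canonical d-view is useful. For each source $t$,
apply Lemma~\ref{lem:generic} to $\CanView^t$ and the identity binding of
$J_t$, obtaining a legal $t$-instance $A_t$. Choose the elements of $A_t$
outside $J_t$ to be fresh and private to $t$, and let $A=\bigcup_t A_t$.

Consider any match $e$ of $Q$ in $A$. If $x\in J_t$, then $e(x)$ occurs both
in $A_t$ and at another source, so $e(x)\in J_t$. Thus $e$ restricts to a
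shuffle $e_t$ of $J_t$, with $A_t\models\CanView^t(e_t)$. By the lemma, for
every legal $t$-instance $K$ and every binding $\rho$ of $J_t$,
\begin{equation}\label{eq:step}
  K\models\CanView^t(\rho)\quad\Longrightarrow\quad
  K\models\CanView^t(\rho\circ e_t).
\end{equation}
Applying \eqref{eq:step} at every source, we see that a legal instance with a
match $m$ of $Q$ also has a match that equals $m\circ e$ on $J$. If
$e(x)=e(y)$ for distinct $x,y\in J$, then identifying $x$ and $y$ in $Q$ would
therefore give an equivalent query. As $Q$ is $\Sigma$-reduced, this cannot
happen, and so each $e_t$ is a permutation.

Now let $\V$ be CQ-based and useful relative to $\Sigma$. Let $I$ and $I'$ be
legal $s$-instances that agree on $\V_s$, with $I\models\CanView^s(\sigma)$.
By symmetry, it suffices to show that $I'\models\CanView^s(\sigma)$. Extend
$\sigma$ arbitrarily to all elements of $A$, put
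$\hat\sigma(a)=(\sigma(a),a)$, and consider
\[
  D=\bigl(I\times A_s,\ \hat\sigma(A_{-s})\bigr),\qquad
  D'=\bigl(I'\times A_s,\ \hat\sigma(A_{-s})\bigr).
\]
Both instances are legal, since $\hat\sigma$ is injective, and they are
$\V$-indistinguishable by \eqref{eq:prod}. The restriction of $\hat\sigma$ to
$J_s$ witnesses $D\models Q$ in \eqref{eq:glue}. Hence $Q$ has a match
$x\mapsto(f(x),e(x))$ in $D'$. Here $f$ maps $Q_s$ homomorphically to $I'$,
and $e$ is a match of $Q$ in $A$.

For $x\in J_s$, the pair $(f(x),e(x))$ occurs in $\hat\sigma(A_{-s})$, so
$f(x)=\sigma(e(x))$. Thus $I'\models\CanView^s(\sigma\circ e_s)$. By
\eqref{eq:step}, $I'\models\CanView^s(\sigma\circ e_s^n)$ for every $n\geq1$.
Taking $n$ to be the order of the permutation $e_s$ gives
$I'\models\CanView^s(\sigma)$. \qed

\subsection*{Proof of Theorem~\ref{thm:allrules}}

Repeat the proof of Theorem~\ref{thm:all} with legal instances and contexts.
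The only change is the choice of $G$. Take the legal $s$-context that
Lemma~\ref{lem:generic} gives for $\CanCtxt^s$ and $\sigma$, with its fresh
elements outside $I'$. The left-to-right direction of \eqref{eq:test} holds
because $G$ is legal and satisfies $\CanCtxt^s(\sigma)$. The other direction
holds because a good shuffle is invariant for $\sigma$, as one sees by taking
$k$ to be the identity. The rest of the proof uses only \eqref{eq:test} and
the fact that the elements common to $G$ and $I'$ lie in the range of
$\sigma$. \qed

\end{document}
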